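\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem*{defi}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ha}{h_{\mathrm{aff}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\ff}{\mathbf f}

\begin{document}
\title[Uniform sparseness]{Uniform sparseness of sets boundedly generated by semi-simple elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corvaja, Demeio, Rapinchuk, Ren and Zannier showed that a set with a purely exponential parametrization in $r$ variables has $O(T^r)$ points of logarithmic height at most $T$, with an ineffective constant depending on the set. We prove this with an effective constant depending only on $r$, the number of terms and the degree of the number field. For a product of $r$ cyclic groups generated by arbitrary semi-simple elements of $\GL_n(K)$ the constant is $\exp(O(r^3\log 2r))$, and it drops to the optimal order $\exp(O(r))$ beyond a threshold for $T$ that is independent of the generators. Consequently, covering the elements of height at most $T$ in a linear group that is not virtually abelian requires $\gg(T/\log T)^{1/3}$ such factors. The main ingredient is a Mordell--Lang estimate for neighbourhoods of finite rank subgroups of tori, with an exponent polynomial in the dimension.
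\end{abstract}
\maketitle

\section{Statement of Main Results}

The aim of this paper is to make the sparseness theorem of \cite{CDRRZ1} uniform and effective.

A group has {\bf bounded generation} (BG) if it is a product of finitely many cyclic subgroups. By \cite{CRRZ}, a linear group in characteristic zero that has (BG) by semi-simple elements is virtually solvable. A quantitative explanation was given in \cite{CDRRZ1} by means of the following notion. Throughout, $K$ is a number field of degree $d$, and $d^*=d(\log 3d)^3$.

\begin{defi}
A set $\Sigma\subset K^s$ has a {\bf purely exponential parametrization} (PEP) in $r$ variables with $e$ {\bf terms} if $\Sigma=\ff(\Z^r)$, where
\begin{equation}\label{pep}
\ff(\bn)=\ba_1\chi_1(\bn)+\dots+\ba_e\chi_e(\bn)
\end{equation}
for non-zero vectors $\ba_j\in\Qb^s$ and distinct homomorphisms $\chi_j:\Z^r\to\Qb^*$.
\end{defi}

\begin{exam}
If $\gamma_1,\dots,\gamma_r\in\GL_n(K)$ are semi-simple, then diagonalizing each of them shows that $\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle\subset K^{n^2}$ is a (PEP) set in $r$ variables with at most $n^r$ terms.
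\end{exam}

Let $h$ be the absolute logarithmic Weil height on projective space. Put $\ha(x)=h(1:x)$ and
\[
\cN(\Sigma,T)=\#\{P\in\Sigma:\ha(P)\le T\}.
\]
Theorem 1.4 of \cite{CDRRZ1} states that $\cN(\Sigma,T)=O_\Sigma(T^r)$, and \cite{CDRRZ2} refines this to $\cN(\Sigma,T)\sim c_\Sigma T^{r'}$ for some $r'\le r$. Both results concern a fixed $\Sigma$ as $T\to\infty$. Neither says how large $T$ must be, and the difficulty of making the bound effective is discussed in \cite[Remark 2.4]{CDRRZ1}. We prove a bound that holds for all $T\ge1$ and involves neither the heights of the data in \eqref{pep} nor the primes occurring in them. Below, $c$ denotes an effectively computable absolute constant.

\begin{theo}[First Main Theorem: uniform sparseness]\label{first}
Let $\Sigma\subset K^s$ be a (PEP) set in $r$ variables with $e$ terms. Then for every $T\ge1$,
\[
\cN(\Sigma,T)\le(2e)^{c\,e^2(e+r)}\,(d^*T)^r .
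\]
\end{theo}

\begin{rema}
The dependence on $T$ is sharp, and so is the dependence on $d$ up to the logarithms: the points $(2^{n_1/d},\dots,2^{n_r/d})$ give $\cN(\Sigma,T)\ge(dT)^r$. Some dependence on $e$ is necessary, since every non-empty finite set is a (PEP) set.
\end{rema}

For products of cyclic groups, taking $e=n^r$ gives a constant doubly exponential in $r$. Much more is true.

\begin{theo}[Second Main Theorem: products of cyclic groups]\label{second}
Let $\gamma_1,\dots,\gamma_r\in\GL_n(K)$ be semi-simple, let $\Sigma=\langle\gamma_1\rangle\cdots\langle\gamma_r\rangle$, and let $T\ge1$. Then
\begin{enumerate}
\item $\cN(\Sigma,T)\le(2nr)^{c\,n^3(n+r)^3}(d^*T)^r$;
\item $\cN(\Sigma,T)\le(C_1T)^r+C_2T^{r-1}$, where $C_1=C_1(n,d)$ and $C_2=C_2(n,d,r)$.
\end{enumerate}
\end{theo}

The order $C_1^r$ of the leading constant is best possible (Remark \ref{optimal}). Since the $\gamma_i$, and even their number, may now vary with $T$, we can measure how badly (BG) by semi-simple elements fails.

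\begin{coro}\label{cover}
Let $\Gamma\subset\GL_n(K)$ be a group that is not virtually abelian. If $T$ is large in terms of $\Gamma$, and a product of $r$ cyclic groups generated by semi-simple elements of $\GL_n(K)$ contains every $\gamma\in\Gamma$ with $\ha(\gamma)\le T$, then $r\gg_{\Gamma,K}(T/\log T)^{1/3}$.
\end{coro}

Part (2) of Theorem \ref{second} rests on a uniform counterpart of the height inequality \cite[Theorem 1.8]{CDRRZ1}. For $\ff$ as in \eqref{pep}, put $h_\ff(\bn)=\ha(\ba_1\chi_1(\bn),\dots,\ba_e\chi_e(\bn))$. Trivially $\ha(\ff(\bn))\le h_\ff(\bn)+\log e$.

\begin{theo}[Uniform Height Inequality]\label{ineq}
Let $\ff:\Z^r\to K^s$ be as in \eqref{pep}, with $r\geq1$ and $\chi_i/\chi_j$ of infinite order for $i\ne j$. For $\varepsilon>0$ and $T\ge1$,
\[
\#\{\ff(\bn):\ \ha(\ff(\bn))\le T,\ h_\ff(\bn)>(1+\varepsilon)T\}\le C(e,r,d,\varepsilon)\,T^{r-1},
\]
with an effectively computable constant.
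\end{theo}

Theorems \ref{first} and \ref{second}(1) are cases of one statement, which also covers quotients of exponential polynomials.

\begin{theo}[Rational maps]\label{rational}
Let $\Gamma\subset(K^*)^N$ be a group generated by $r$ elements, and let $F_0,\dots,F_s\in\Qb[X_1,\dots,X_N]$ have degree at most $\delta$, where $\delta\geq1$. Put $M=N+s$. For $T\ge1$, at most
\[
(2M\delta)^{cM^2(M+r)}(d^*T)^r
\]
points $P\in\mathbb P^s(\Qb)$ with $h(P)\le T$ have the form $(F_0(x):\dots:F_s(x))$ with $x\in\Gamma$.
\end{theo}

\begin{coro}\label{powers}
Let $\Sigma\subset\GL_n(K)$ be a (PEP) set in $r$ variables with $e$ terms, and let $g\in\GL_n(K)$ be non-semi-simple. For $A\ge3$, at most $C(e,r,d)(\log A)^r$ integers $l\in[-A,A]$ satisfy $g^l\in\Sigma$.
\end{coro}

The bound in \cite{CDRRZ2} is $O_{\Sigma,g}((\log A)^{r+1})$.

To state the Diophantine result behind all of this, let $G=\Gm^N(\Qb)$ and $\|x\|=\sum_i\ha(x_i)$. We call $\|x/y\|$ the {\bf distance} between $x,y\in G$, and write $\Gamma_T$ for the set of points within distance $T$ of some element of a subgroup $\Gamma$. For an integer $\delta\geq1$, a {\bf $\delta$-set} is the common zero set $X\subset G$ of a family of polynomials of degree at most $\delta$. We write $X^\circ$ for the set of $x\in X$ such that $xH\not\subset X$ for every non-trivial subtorus $H$.

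\begin{theo}[Separated points]\label{key}
Let $X\subset G$ be a $\delta$-set, let $\Gamma\subset G$ be a subgroup of rank at most $r$, and let $T\ge1$. A subset of $X^\circ\cap\Gamma_T$ whose mutual distances exceed $4T$ has at most $(2N\delta)^{cN^2(N+r)}$ elements.
\end{theo}

The closest earlier results are the uniform theorems of Evertse, Schlickewei and Schmidt \cite{ESS} for hyperplanes and of R\'emond \cite{Re} for subvarieties of tori, both of which allow points near $\Gamma$. R\'emond's bounds, like those of Evertse and Ferretti \cite{EF}, are doubly exponential in the dimension. Linearizing $X$ so as to apply \cite{ESS} takes exponentially many variables. It is the polynomial exponent in Theorem \ref{key} that yields a power of $T$ in Corollary \ref{cover}.

We use the method of Faltings and W\"ustholz \cite{FW}, with Chow weights as in Ferretti \cite{Fe}. The descent to subvarieties comes from Faltings \cite{Fa}, and the combination of a Vojta-type with a Mumford-type gap principle follows \cite{Re}. The gain has two sources. Lemma \ref{cube} gives positivity for all subvarieties of $X$ meeting $X^\circ$, whatever their degree. The descent in Proposition \ref{scales} takes at most $N$ steps, however many points enter the auxiliary construction. We do not use the recently announced effective Subspace Theorem (see \cite[\S1.4]{Eff}).

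\section{Heights and Chow polytopes}

Put $B=2N\delta$. There are at most $B^N$ monomials of degree at most $\delta$. Unless stated otherwise, implied constants are absolute and effective.

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and put $d_v=[L_v:\Q_v]/[L:\Q]$. For $x\in(L^*)^N$ let $\ell_v(x)=(\log|x_i|_v)_i$. Writing $|\cdot|$ for the $\ell^1$-norm on $\R^N$, we have
\begin{equation}\label{pf}
\sum_vd_v\ell_v(x)=0,\qquad\sum_vd_v|\ell_v(x)|=2\|x\|.
\end{equation}
In particular, $\|\cdot\|$ extends to a norm on $G\otimes\R$.

\begin{lemma}\label{pack}
Let $S$ be a subset of a real normed space, of diameter at most $U$, lying within distance $T\geq0$ of a subspace of dimension at most $r$. If $\rho\ge4T$, $\rho>0$, and the mutual distances in $S$ exceed $\rho$, then $\#S\le(3+4U/\rho)^r$.
\end{lemma}

\begin{proof}
Move the points into the subspace. The balls of radius $\rho/4$ around them are disjoint and lie in a ball of radius $U+3\rho/4$. Compare volumes.
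\end{proof}

The height of a polynomial is the projective height of its coefficients. For an irreducible subvariety $Y\subset G$, the degree and the Chow form $\mathrm{Ch}_Y$ are those of its closure in $\mathbb P^N$, and $h(Y)=h(\mathrm{Ch}_Y)$. Thus $h(G)=0$ and $h(\{x\})=\ha(x)\ge\|x\|/N$. We need four known results.

\smallskip\noindent{\bf B\'ezout's theorem} \cite{BGS}. If a polynomial $P$ of degree at most $b$, with $b\geq1$, does not vanish identically on $Y$, then the components $Y'$ of $Y\cap\{P=0\}$ satisfy
\begin{equation}\label{bez}
\sum\deg Y'\le b\deg Y,\qquad h(Y')\le b\,h(Y)+\deg Y\cdot\big(h(P)+O(N^2b)\big).
\end{equation}
By iteration, the degrees of the components of a $\delta$-set have sum at most $\delta^N$. If its defining polynomials have height at most $R$, its components have height at most $B^{O(N)}(R+1)$.

\smallskip\noindent{\bf Siegel's lemma} \cite{BV}. Suppose that a subspace of $\Qb^p$ of dimension $q\ge1$ is defined over $L$, and is cut out by $p'$ linear equations over $\Qb$ of height at most $R$. Then it contains a non-zero vector over $L$ of height at most $(p'/q)(R+\log p)+O_L(1)$.

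\smallskip\noindent{\bf The Product Theorem} \cite{Fa}, in the explicit form of \cite[\S1, Corollary]{Ev}. Let $F\ne0$ be a polynomial over $\Qb$ in $m\ge2$ blocks of between $1$ and $N$ variables, of degree at most $b_j$ in the $j$-th block. Its index at $t=(t_1,\dots,t_m)$ is the least value of $\sum_j|\alpha_j|/b_j$ over the multi-indices $(\alpha_1,\dots,\alpha_m)$ of its non-zero Taylor coefficients at $t$. Let $0<\sigma\le1$ and $\Theta=(2mN/\sigma)^{c_0mN}$, with $c_0$ a suitable absolute constant. Suppose that the index exceeds $\sigma$ and that all $b_j/b_{j+1}\ge\Theta$. Then for some $j$ there is a polynomial $Q\ne0$ with
\[
Q(t_j)=0,\qquad\deg Q\le\Theta,\qquad b_jh(Q)\le\Theta\big(b_1+\dots+b_m+h(F)\big).
\]
(The cited result gives a proper subvariety through $t_j$, and $Q$ is obtained from its Chow form.)

\smallskip\noindent{\bf Mumford's formula} \cite[Proposition 2.11]{Mu}. Let $k=\dim Y$. Write $\mathrm{Ch}_Y=\sum_\mu c_\mu\mu$, where $c_\mu\ne0$ and the $\mu$ are monomials in $k+1$ blocks of variables, each block indexed by $0,\dots,N$. Let $u(\mu)\in\Z^N$ list the total degrees of $\mu$ in the variables of index $1,\dots,N$. The {\bf Chow polytope} $C(Y)\subset[0,1]^N$ is the convex hull of the points $u(\mu)/((k+1)\deg Y)$. Let $V_Y(\nu)$ be the space of functions on $Y$ given by polynomials of degree at most $\nu$. Fix $w\in\R^N$, and call $\langle u,w\rangle$ the weight of the monomial $X^u$. Then the least mean weight of a monomial basis of $V_Y(\nu)$, divided by $\nu$, tends to
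\[
E_Y(w)=\min_{p\in C(Y)}\langle p,w\rangle
\]
as $\nu\to\infty$. (The case of real $w$ follows from that of integral $w$ by homogeneity and continuity.)

\begin{lemma}\label{cube}
Let $Y$ be an irreducible subvariety of a $\delta$-set $X$, with $Y\cap X^\circ\ne\emptyset$. Then $C(Y)$ contains a cube $p_0+[-\kappa,\kappa]^N$, where $\kappa=B^{-6N}$.
\end{lemma}

\begin{proof}
Fix $w$ with $|w|=1$, and put $g=B^{-2N}$. Order the monomials of degree at most $\delta$ by weight, and cut the list into blocks wherever two consecutive weights differ by more than $g$. Exponents $u,u'$ in the same block satisfy $|\langle u-u',w\rangle|\le B^Ng$. If these differences spanned $\R^N$, Cramer's rule would give $|w|\le N\cdot N!\,\delta^NB^Ng<1$. So the monomials in each block agree on some non-trivial subtorus $H$.

Take $x\in Y\cap X^\circ$. As $xH\not\subset X$, some defining polynomial of $X$ has a block whose contribution at $x$ is non-zero. Hence the sum $\sigma$ of some initial run of its blocks is non-zero at $x$. On $Y$, the function $-\sigma$ is also the sum of the remaining blocks. So for some $t_0$, the non-zero function $\sigma\in V_Y(\delta)$ is a combination of monomials of weight $\le t_0$, and also of monomials of weight $\ge t_0+g$.

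Let $\nu=(N+1)\delta q$, with $q$ a positive integer. Let $V_t$ and $V^t$ be the subspaces of $V=V_Y(\nu)$ spanned by the monomials of degree at most $\nu$ of weight $\le t$ and $>t$ respectively, so that $V_t+V^t=V$. A monomial basis of least total weight has $\dim V-\dim V_t$ elements of weight $>t$. One of greatest total weight has $\dim V^t$ such elements. The two total weights therefore differ by
\[
\int_\R\dim(V_t\cap V^t)\,dt .
\]
Let $X^u$ run over a monomial basis of $V_Y(N\delta q)$. The functions $\sigma^qX^u$ are linearly independent, because $Y$ is irreducible. Each lies in $V_t\cap V^t$ for all $t$ in an interval of length $qg$. So the integral is at least $qg\dim V_Y(N\delta q)$. Dividing by $\nu\dim V$ and letting $q\to\infty$, Mumford's formula gives
\[
\max_{C(Y)}\langle\cdot,w\rangle-\min_{C(Y)}\langle\cdot,w\rangle\ge\frac g{(N+1)\delta}\Big(\frac N{N+1}\Big)^{\dim Y}\ge2N\kappa .
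\]
As $w$ was arbitrary, $C(Y)-C(Y)$ contains $[-2N\kappa,2N\kappa]^N$. So $C(Y)$ contains a segment of length $2N\kappa$ parallel to each axis. The average of these $N$ segments is the required cube.
\end{proof}

\begin{coro}\label{translate}
For $Y$ as in Lemma \ref{cube} and all $x,x'\in G$,
\[
\|x/x'\|\le N\kappa^{-1}\big(h(x^{-1}Y)+h(x'^{-1}Y)\big).
\]
\end{coro}

\begin{proof}
The Chow form of $x^{-1}Y$ has coefficients $c_\mu x^{-u(\mu)}$, and the quotient of any two has height at most $h(x^{-1}Y)$. Hence the seminorm $p\mapsto\ha((x/x')^p)$ on $\R^N$ is at most $h(x^{-1}Y)+h(x'^{-1}Y)$ at every $u(\mu)-u(\mu')$. By Lemma \ref{cube}, the convex hull of these differences contains $\kappa$ times each coordinate vector.
\end{proof}

\section{The key Diophantine estimate}

In this section we prove Theorem \ref{key}. Put $\theta=\kappa/10$ and $m=\lceil\theta^{-4}\rceil=B^{O(N)}$. Fix a $\theta$-net $\Omega$ in the sphere $|w|=1$ with $\#\Omega\le(3/\theta)^N$. Then
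\begin{equation}\label{net}
\exp(-\theta^2m/2)\le1/(2\#\Omega).
\end{equation}
The {\bf direction} of a non-torsion point $x\in G$ is the unit vector $x\otimes\|x\|^{-1}\in G\otimes\R$.

\begin{lemma}[Descent]\label{descent}
There is an effective absolute constant $c_1\geq1$ with the following property. Let $X$ be a $\delta$-set, $D\ge2^m$, $D'=D^{c_1m^3}$ and $0<\eta\le1/D'$. Let $x_1,\dots,x_m\in X^\circ$ have directions within $\theta$ of each other, with $\|x_{j+1}\|\ge D'\|x_j\|$. Suppose that each $x_j$ lies on an irreducible $Y_j\subset X$ with
\[
\deg Y_j\le D,\qquad1+h(Y_j)\le\eta\|x_j\|.
\]
Then some $x_j$ lies on an irreducible $Y'\subsetneq Y_j$ with $\deg Y'\le D'$ and $1+h(Y')\le D'\eta\|x_j\|$.
\end{lemma}

\begin{proof}
Write $h_j=\|x_j\|$. Note that $\eta h_j\ge1$, and that $D$ exceeds $N$, $m$, $1/\kappa$ and $\#\Omega$. Since $h(\{x_j\})>\eta h_j$, each $Y_j$ has positive dimension. The implied constants below do not depend on $c_1$. By \eqref{bez}, it suffices to find, for some $j$, a polynomial that vanishes at $x_j$ but not identically on $Y_j$, and has
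\begin{equation}\label{goal}
\text{degree}\le D^{O(m^3)},\qquad\text{height}\le D^{O(m^3)}\eta h_j.
\end{equation}

\smallskip\noindent\emph{Step 1: local parameters.}
Fix $j$ and put $k=\dim Y_j$. There are linear forms $t_j=(t_{j1},\dots,t_{jk})$ in $X_1,\dots,X_N$, with integer coefficients in $[0,D]$, such that $\mathrm{Ch}_{Y_j}(X_0,t_{j1},\dots,t_{jk})\ne0$. They define a finite map of degree $\deg Y_j$ from the affine closure of $Y_j$ onto $\mathbb A^k$. The polynomial
\[
\mathrm{Ch}_{Y_j}(X_i-ZX_0,\ t_{j1}-W_1X_0,\dots,t_{jk}-W_kX_0)\in\Qb[W,Z]
\]
vanishes at $(t_j(y),y_i)$ for $y\in Y_j$. Its total degree and its degree in $Z$ both equal $\deg Y_j$. The minimal polynomial $R_{ji}(W,Z)$ of the function $X_i$ on $Y_j$ over $\Qb(t_j)$ is a factor of it. So $R_{ji}$ is monic in $Z$, its total degree equals its degree in $Z$, and $h(R_{ji})\le D^{O(1)}\eta h_j$ by Gelfond's inequality.

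Let $L$ be a number field over which all $x_j$, $Y_j$ and $R_{ji}$ are defined. The usual bound for roots of a monic polynomial gives numbers $b_{jv}\ge1$ such that, for $v$-adic points $y$ of the affine closure of $Y_j$,
\begin{equation}\label{roots}
\max_l|t_{jl}(y)|_v\le1\ \Longrightarrow\ \max_i|y_i|_v\le b_{jv},\qquad\sum_vd_v\log b_{jv}\le D^{O(1)}\eta h_j .
\end{equation}

The polynomial $\partial_ZR_{ji}(t_j(X),X_i)$ does not vanish identically on $Y_j$ and satisfies \eqref{goal}. So we may assume that it is non-zero at $x_j$, for all $i,j$. Then the equations $R_{ji}(W,X_i)=0$, $1\le i\le N$, define a variety that is \'etale over $\mathbb A^k$ at $(t_j(x_j),x_j)$. Near that point it coincides with the graph of $t_j$ on $Y_j$. Hence $\tau_j=t_j-t_j(x_j)$ is a system of local parameters on $Y_j$ at $x_j$.

Expand $X_i=x_{ji}(1+\xi_{ji}(\tau_j))$. Dropping indices, the equation $R_{ji}=0$ takes the form
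\[
\xi=\sum_{b+2|\alpha|\ge2}q_{\alpha b}\tau^\alpha\xi^b,\qquad\ha\big((q_{\alpha b})_{\alpha,b}\big)\le D^{O(1)}h_j .
\]
Let $Q_{jv}$ be the maximum over $i$ of $\max(1,\max|q_{\alpha b}|_v)$ for finite $v$, and of $4+4\sum(b+1)|q_{\alpha b}|_v$ for infinite $v$. On the polydisc of radius $Q_{jv}^{-2}$, the right-hand side preserves the bound $|\xi|_v\le Q_{jv}^{-1}$, and for infinite $v$ it is a contraction in $\xi$. Iterating from $\xi=0$, we obtain
\begin{equation}\label{eis}
|\xi_{ji}|_v\le1\ \text{ on this polydisc},\qquad\sum_vd_v\log Q_{jv}\le D^{O(1)}h_j .
\end{equation}
At finite places the bound refers to the Gauss norm.

\smallskip\noindent\emph{Step 2: the auxiliary function.}
Let $\nu$ be large in terms of all the data, including $L$, and put $\nu_j=\lfloor\nu/h_j\rfloor\le\eta\nu$. View $V=\bigotimes_jV_{Y_j}(\nu_j)$ as a space of functions on $Y=\prod_jY_j$. Its dimension $J$ satisfies $\log J=o(\nu)$.

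For each $\omega\in\Omega$, choose a monomial basis of least $\omega$-weight in each factor, and form the product basis of $V$. Call an element of it, with exponents $(u_1,\dots,u_m)$, \emph{$\omega$-good} if
\begin{equation}\label{good}
\sum_j\langle u_j/\nu_j,\omega\rangle\le\sum_jE_{Y_j}(\omega)+2\theta m .
\end{equation}
For a uniformly random element of the basis, the summands on the left are independent and lie in $[-1,1]$. Their means tend to $E_{Y_j}(\omega)$. By Hoeffding's inequality and \eqref{net}, at most $J/(2\#\Omega)$ elements fail to be $\omega$-good.

We seek linear combinations $P_\omega$ of $\omega$-good monomials that all define the same function $\varphi$ on $Y$. The points $y\in Y$ for which all $t_{jl}(y_j)$ are roots of unity are Zariski dense, so some $J$ of them detect vanishing in $V$. By \eqref{roots}, they satisfy $\ha(y_j)\le D^{O(1)}\eta h_j$. We thus have $(\#\Omega-1)J$ equations of height at most $D^{O(1)}\eta\nu$, in between $(\#\Omega-\frac12)J$ and $\#\Omega\cdot J$ unknowns. The solution space is defined over $L$ and has dimension at least $J/2$. Siegel's lemma gives a non-zero solution $P=(P_\omega)$ over $L$ with
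\begin{equation}\label{hP}
h(P)\le D^{O(1)}\eta\nu .
\end{equation}
The $\omega$-good monomials are independent on $Y$, so $\varphi\ne0$.

\smallskip\noindent\emph{Step 3: vanishing at $x=(x_1,\dots,x_m)$.}
Put $w_{jv}=\ell_v(x_j)/h_j$ and $w_v=w_{1v}$. By \eqref{pf} and the hypothesis on directions,
\[
\sum_vd_vw_v=0,\qquad\sum_vd_v|w_v|=2,\qquad\sum_vd_v|w_{jv}-w_v|\le2\theta .
\]
Lemma \ref{cube} gives $E_{Y_j}(w)\le\langle p_j,w\rangle-\kappa|w|$ for some $p_j\in\R^N$. Hence $\sum_vd_vE_{Y_j}(w_v)\le-2\kappa$.

For each $v$ choose $\omega_v\in\Omega$ with $\big|w_v-|w_v|\omega_v\big|\le\theta|w_v|$. Let $A_v$ be the maximum of $\log|x^u|_v=\sum_jh_j\langle u_j,w_{jv}\rangle$ over the $\omega_v$-good monomials. Both $u_j/\nu_j$ and $C(Y_j)$ lie in $[0,1]^N$, so \eqref{good} gives
\[
A_v\le\nu\sum_j\Big(E_{Y_j}(w_v)+4\theta|w_v|+|w_{jv}-w_v|\Big)+\sum_jh_j|w_{jv}| ,
\]
where the last sum accounts for the rounding of $\nu_j$. Therefore
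\[
\sum_vd_vA_v\le m\nu(-2\kappa+10\theta)+o(\nu)=-\kappa m\nu+o(\nu).
\]

Let $\varphi_\alpha\in L^*$ be a non-zero Taylor coefficient of $\varphi$ in $\tau_1,\dots,\tau_m$. At the place $v$, compute it from $P_{\omega_v}$. By \eqref{eis} and Cauchy's inequality,
\[
\log|\varphi_\alpha|_v\le\log|P|_v+A_v+2\sum_j|\alpha_j|\log Q_{jv},
\]
with an additional term $\log J+\sum_j\nu_j\log2$ if $v$ is infinite. Here $|P|_v$ is the largest absolute value of a coefficient. The product formula and \eqref{hP} now give
\[
0\le D^{O(1)}\eta\nu-\kappa m\nu+D^{O(1)}\nu\sum_j|\alpha_j|/\nu_j .
\]
For $c_1$ large, the first term is at most $\kappa m\nu/2$. Thus
\begin{equation}\label{index}
\sum_j|\alpha_j|/\nu_j\ge D^{-O(1)}\quad\text{whenever }\varphi_\alpha\ne0 .
\end{equation}

\smallskip\noindent\emph{Step 4: the norm.}
Let $F$ be the norm of $\varphi$ under the finite map $t=(t_1,\dots,t_m)$, which has degree $\Delta\le D^m$. It is a non-zero polynomial over $L$. The roots of $R_{ji}$ grow at most linearly in $W$, so $F$ has degree at most $\Delta\nu_j$ in the $j$-th block. Bounding $F$ on the unit polydiscs by \eqref{roots} and \eqref{hP} gives $h(F)\le\Delta D^{O(1)}\eta\nu$.

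The function $F\circ t$ is a multiple of $\varphi$ in the coordinate ring of $Y$. By \eqref{index}, the index of $F$ at $t(x)$ with respect to $(\Delta\nu_j)_j$ therefore exceeds some $\sigma=D^{-O(m)}$. The corresponding constant $\Theta$ is at most $D^{O(m^3)}$, and $\nu_j/\nu_{j+1}\ge D'/2\ge\Theta$ for $c_1$ large. The Product Theorem gives $j$ and $Q\ne0$ with $Q(t_j(x_j))=0$, $\deg Q\le\Theta$ and $h(Q)\le\Theta D^{O(1)}\eta h_j$. Since $t_j$ is dominant, $Q\circ t_j$ does not vanish identically on $Y_j$, and it satisfies \eqref{goal}.
\end{proof}

\begin{prop}\label{scales}
Let $R\geq1$, and let $Y_0$ be an irreducible subvariety of a $\delta$-set $X$ with $\deg Y_0\le\delta^N$ and $h(Y_0)\le R$. Let $\Gamma\subset G$ have rank at most $r$. Then the numbers $\max(R,\|x\|)$, for $x\in Y_0\cap X^\circ\cap\Gamma_R$, lie in at most $B^{O(N(N+r))}$ intervals of the form $[U/2,U]$.
\end{prop}

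\begin{proof}
Define
\[
D_0=2^m,\qquad D_{i+1}=D_i^{c_1m^3},\qquad D_*=D_{N+1}^2,\qquad\eta_i=D_i^2/D_* .
\]
Then $\log D_*\le B^{O(N^2)}$, and $D_{i+1}\eta_i\le\eta_{i+1}\le1$ for $0\le i\le N$. The points with $\|x\|<D_*R$ need only $O(\log D_*)$ intervals, so we discard them.

The \emph{level} of a remaining point $x$ is the largest $i$ for which $x$ lies on an irreducible $Y\subset X$ with
\[
\dim Y\le N-i,\qquad\deg Y\le D_i,\qquad1+h(Y)\le\eta_i\|x\|.
\]
The variety $Y_0$ qualifies for $i=0$, so the level lies between $0$ and $N$.

The directions of these points lie within $1/D_*\le\theta/8$ of $\Gamma\otimes\R$. Apply Lemma \ref{pack} to a maximal $\theta/2$-separated set of directions. This divides the points into $B^{O(N(r+1))}$ classes, in each of which the level is constant and the directions are within $\theta$ of each other. No class contains $m$ points with $\|x_{j+1}\|\ge D_*\|x_j\|$, since Lemma \ref{descent} would show that one of them has a higher level. Hence each class needs $O(m\log D_*)$ intervals.
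\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $S$ be a non-empty finite set as in the theorem. Let $\cZ(S)\subset X$ be the smallest $\delta$-set containing $S$, and put $k(S)=\max_{x\in S}\dim_x\cZ(S)$. If $k(S)=0$ then $\#S\le\delta^N$. It therefore suffices to show that a set $S$ with $k(S)=k\ge1$ is a union of $B^{O(N(N+r))}$ subsets $S'$ with $k(S')<k$.

The points with $\dim_x\cZ(S)<k$ form one such subset. Assign every other $x\in S$ to a $k$-dimensional component $Y\ni x$ of $\cZ(S)$ for which $h(x^{-1}Y)$ is least, and call this least value $\rho(x)$. There are at most $\delta^N$ components, so we may consider only the points assigned to one $Y$. Let $x_0$ minimize $\rho$ among them, and put $R=\rho(x_0)+2T$.

Apply Proposition \ref{scales} to $x_0^{-1}Y\subset x_0^{-1}X$ and the points $x/x_0\in\Gamma_R$. After a division into $B^{O(N(N+r))}$ parts, we may assume that $U/2\le\max(R,\|x/x_0\|)\le U$ for a fixed $U$. Corollary \ref{translate} and the inequality $\rho(x_0)\le\rho(x)$ give
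\begin{equation}\label{U}
U\le B^{O(N)}(\rho(x)+T).
\end{equation}

Let $\mu=B^{-c_2N}$, with $c_2$ a large absolute constant. If $\mu U<4T$, then by Lemma \ref{pack} there are at most $(3+8/\mu)^r$ points, and we split them into singletons. Otherwise the same lemma splits them into at most $(3+8/\mu)^r$ subsets $S'$ of diameter at most $2\mu U$. We claim that $k(S')<k$.

If not, some $x\in S'$ lies on a $k$-dimensional component $Y'$ of $\cZ(S')$. As $\dim_x\cZ(S)=k$, this is also a component of $\cZ(S)$, so $\rho(x)\le h(x^{-1}Y')$. On the other hand, $x^{-1}Y'$ is a component of $\cZ(x^{-1}S')$, and $\|y\|\le2\mu U$ for all $y\in x^{-1}S'$. By Cramer's rule, the polynomials of degree at most $\delta$ vanishing on $x^{-1}S'$ have a basis of height at most $B^{O(N)}\mu U$. B\'ezout's theorem gives $\rho(x)\le B^{O(N)}\mu U$. Then \eqref{U} gives $U\le B^{O(N)}\mu U$, which is false for $c_2$ large.
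\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{rational}]
Here we put $B=2M\delta$. At the cost of a factor $2^{s+1}$, we fix the set of vanishing coordinates of $P$. After renumbering, $P=(1:y_P:0:\dots:0)$ with $y_P\in\Gm^{s'}(\Qb)$ and $\|y_P\|\le sT$. We may assume $s'\ge1$. Choose a preimage $x_P\in\Gamma$ of each $P$, so that $F_0(x_P)\ne0$. Then $z_P=(x_P,y_P)$ lies on the $(\delta+1)$-set
\[
X=\{(x,y):\ F_i(x)=y_iF_0(x)\text{ for }1\le i\le s',\ \ F_i(x)=0\text{ for }i>s'\}.
\]

We first sort the points by maximal cosets, as in \cite{BZ1}. Choose a subtorus $H$ of greatest dimension with $z_PH\subset X$. In each defining polynomial, group the monomials by their restriction to $H$. By independence of characters, each group sums to zero at $z_P$. By maximality, $H$ is therefore the identity component of the common kernel of the characters $z^{u-u'}$, where $z^u$ and $z^{u'}$ have degree at most $\delta+1$ and agree on $H$. This leaves at most $(2\delta+3)^{M^2}$ possibilities for $H$, and we fix one.

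The lattice of characters trivial on $H$ has a basis $u_1,\dots,u_q$ with entries of size at most $M(\delta+1)$. The map $\pi(z)=(z^{u_1},\dots,z^{u_q})$ has kernel $H$, and it restricts to an isogeny on some coordinate subtorus $G'$ of dimension $q$. Cramer's rule gives $\|z\|\le B^{O(M)}\|\pi(z)\|$ on $G'$. Choose $z'_P\in G'$ with $\pi(z'_P)=\pi(z_P)$, and put
\[
X'=\{z\in G':zH\subset X\},\qquad\Gamma'=G'\cap\pi^{-1}\big(\pi(\Gamma\times\{1\})\big).
\]
Then $X'$ is a $(\delta+1)$-set in $G'$, and $z'_P\in X'^\circ$ by the maximality of $H$. The group $\Gamma'$ has rank at most $r$, and $z'_P\in\Gamma'_{T'}$ with $T'=B^{O(M)}T$. Apply Theorem \ref{key} to a maximal $4T'$-separated set of the $z'_P$. This divides the points $P$ into $B^{O(M^2(M+r))}$ classes, in each of which $\|z'_P/z'_Q\|\le8T'$. Put $\psi(x)=\pi(x,1)$. Since $\|y_P/y_Q\|\le2sT$, within each class we have
\begin{equation}\label{class}
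\|\psi(x_P)/\psi(x_Q)\|\le B^{O(M)}T .
\end{equation}

The map $P\mapsto\psi(x_P)$ is injective. Indeed, if $\psi(x_P)=\psi(x_Q)$ then $(x_P,y_Q)\in z_QH\subset X$, and $F_0(x_P)\ne0$ forces $y_Q=y_P$.

Finally, $\psi(\Gamma)\subset(K^*)^q$ is generated by $r$ elements. Let $r'$ be its rank. As $K$ contains $O(d^*)$ roots of unity, the torsion subgroup of $\psi(\Gamma)$ has order at most $O(d^*)^{r-r'}$. By Dobrowolski's theorem \cite{Do}, its non-torsion elements have norm $\gg1/d^*$. By \eqref{class} and Lemma \ref{pack}, each class has at most $(B^{O(M)}d^*T)^r$ elements.
\end{proof}

\begin{proof}[Proof of Theorems \ref{first} and \ref{second}(1)]
By independence of characters, $\mathrm{Gal}(\Qb/K)$ permutes the $\chi_j$ in \eqref{pep}. So their values lie in a field of degree at most $e!\,d$. Projection to some set of at most $e$ coordinates is injective on the span of the $\ba_j$ and does not increase heights, so we may assume $s\le e$. Theorem \ref{first} follows from Theorem \ref{rational} over this field, with $\Gamma=(\chi_1,\dots,\chi_e)(\Z^r)$, $F_0=1$ and $(F_1,\dots,F_s)=\sum_j\ba_jX_j$.

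For Theorem \ref{second}(1), write $\gamma_i=g_i\,\mathrm{diag}(\lambda_{i1},\dots,\lambda_{in})g_i^{-1}$. The $\lambda_{ij}$ lie in a field of degree at most $(n!)^rd$. Take $\Gamma=\{(\lambda_{ij}^{a_i})_{i,j}:a\in\Z^r\}$ and $F_0=1$, and let the other $F_l$ be the entries of $\prod_ig_i\,\mathrm{diag}(X_{i1},\dots,X_{in})g_i^{-1}$. Theorem \ref{rational} applies with $N=nr$, $s=n^2$ and $\delta=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ineq}]
Implied constants may now depend on $e,r,d,\varepsilon$. By Theorem \ref{first} we may assume that $T$ is large. Write $\chi=(\chi_1,\dots,\chi_e)$. We first note:

\smallskip
$(*)$ \emph{The $\bn$ with $\chi(\bn)$ in a given proper linear subspace of $\Qb^e$ give $O(T^{r-1})$ values $\ff(\bn)$ of height at most $T$.}

\smallskip\noindent
Indeed, by \cite[Theorem 1.1]{ESS}, an equation $b_1x_1+\dots+b_lx_l=1$ with non-zero coefficients has at most $\exp((6l)^{3l}(r+1))$ solutions without vanishing subsums in a subgroup of $\Gm^l(\Qb)$ of rank at most $r$. Apply this to the minimal vanishing subsums of a linear form that is zero on the subspace. It shows that some $(\chi_i/\chi_j)(\bn)$, $i\neq j$, takes one of $O(1)$ values. So $\bn$ lies in one of $O(1)$ cosets of rank less than $r$, and Theorem \ref{first} gives $(*)$.

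For each point $P$ to be counted, choose $\bn_P$ with $\ff(\bn_P)=P$ and $h_\ff(\bn_P)>(1+\varepsilon)T$, and put $x_P=\chi(\bn_P)$. By $(*)$ we may assume that no non-empty subsum of $\sum_j\ba_j\chi_j(\bn_P)$ vanishes. Run the proofs of Theorems \ref{first} and \ref{rational} with these $x_P$. They give $O(1)$ classes satisfying \eqref{class}, and $\sum_j\ba_jX_j$ is constant on $x_P\ker\psi$. If $\ker\psi$ were infinite, independence of characters would produce a vanishing subsum. So $\ker\psi$ is finite, and the $x_P$ in each class have diameter $O(T)$. For any $\mu>0$, Lemma \ref{pack} then divides the $x_P$ into $O_\mu(1)$ parts of diameter at most $\mu T$.

Put $p=\lceil e(1+2/\varepsilon)\rceil$. Suppose that one part contains $p$ vectors $x_i=\chi(\bn_i)$, any $e$ of which are linearly independent. Then any $e$ of the equations
\[
\ff(\bn_i)=\sum_j(x_{ij}/x_{1j})\cdot\ba_jx_{1j}
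\]
can be solved for the vectors $\ba_jx_{1j}$. The entries of all the inverse matrices have joint affine height $O(\mu T+1)$. Hence there are $\eta_v\ge0$ with $\sum_vd_v\eta_v=O(\mu T+1)$ such that, at each place $v$, all but at most $e-1$ indices $i$ satisfy
\[
\log^+|\ff(\bn_i)|_v\ge\log^+\max_j|\ba_jx_{1j}|_v-\eta_v .
\]
Here vectors carry the maximum norm. Summing over $i$ and $v$ gives $pT\ge(p-e)\big(h_\ff(\bn_1)-O(\mu T+1)\big)$. For $\mu$ small and $T$ large, this contradicts $h_\ff(\bn_1)>(1+\varepsilon)T$.

Thus a maximal family in linear general position in any part has fewer than $p$ members. Every other vector of the part lies in the span of at most $e-1$ of them, and $(*)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}(2)]
The eigenvalues of the $\gamma_i$ lie in the compositum $\mathcal F$ of all number fields of degree at most $nd$. This field embeds in a finite extension of $\Q_2$, so it contains a finite number $w$ of roots of unity. By \cite[Theorem 2]{BZ2}, its other non-zero elements have height at least some $\beta=\beta(nd)>0$.

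Restrict the parametrization of $\Sigma$ to each of the $w^r$ cosets of $w\Z^r$. After collecting terms, we obtain maps $\ff$ with at most $n^r$ terms, whose characters take values in the torsion-free group of $w$-th powers in $\mathcal F^*$. Theorem \ref{ineq} applies, so up to $O_{n,d,r}(T^{r-1})$ values we need only count the $\ff(\bn)$ with $h_\ff(\bn)\le2T$. Such a value is determined by $\chi(\bn)$. For the norm $\max_j\ha(x_j)$, these vectors $\chi(\bn)$ have mutual distances between $\beta$ and $4T$. By Lemma \ref{pack} there are at most $O_{n,d}(T)^r$ of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
By the Tits alternative, $\Gamma$ either contains a non-abelian free group or is virtually solvable. In the first case, words of length $l$ in the free generators have height $O_\Gamma(l)$. In the second, $\Gamma$ has a non-abelian triangularizable subgroup, hence a non-trivial unipotent element, whose $l$-th power has height $O_\Gamma(\log2l)$. In both cases $\log\cN(\Gamma,T)\gg_\Gamma T$ for large $T$. We may assume $r\le T$, and then Theorem \ref{second}(1) gives $T\ll_{\Gamma,K}r^3\log T$.
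\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
A non-trivial Jordan block of $g$, with eigenvalue $\lambda$, gives linear forms $A_0,A_1$ in the matrix entries with $A_0(g^l)=\lambda^l$ and $A_1(g^l)=l\lambda^l$. If $g^l=\ff(\bn)$, then $(1:l)=(A_0(\ff(\bn)):A_1(\ff(\bn)))$. Apply Theorem \ref{rational} with $N=e$, $s=\delta=1$ and $T=\log A$, over the field of degree at most $e!\,d$ used above.
\end{proof}

\begin{rema}[optimality]\label{optimal}
Let $\gamma_i\in\GL_2(\Q)$ be the affine map $x\mapsto2x-p_i$, where $p_1=0$ and $p_{i+1}=p_i+3^i$. Then $\gamma_1^{a_1}\cdots\gamma_r^{a_r}$ sends $p_{r+1}$ to $\sum_i3^i2^{b_i}$, where $b_i=a_1+\dots+a_i$. This number determines the $b_i$ when they are non-negative and far apart. Hence $\cN(\Sigma,T)\ge(1+o(1))(T/\log2)^r$, so the leading constant in Theorem \ref{second}(2) must be exponential in $r$.

The ideal statement would be $\cN(\Sigma,T)\le(C(n,d)T)^r$ for all $T\ge1$. Theorem \ref{second} proves it only when $T$ is large in terms of $n,d,r$, and we leave the remaining range open. The full statement would raise the exponent $1/3$ in Corollary \ref{cover} to $1$. No larger exponent is possible. Indeed, for $n\ge3$ the elements of $\mathrm{SL}_n(\Z)$ of height at most $T$ have word length $O_n(T)$ \cite{LMR}, and each generator is a product of two semi-simple elements of $\GL_n(\Q)$, so $O_n(T)$ factors suffice.
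\end{rema}

\end{document}
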